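\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Method}[Theorem]{The method of proof}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Power series over non-Noetherian valuation rings]{N\'eron desingularization and Artin approximation fail over every non-Noetherian valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $V$ is a field or an excellent discrete valuation ring, then $V[[x]]$ is a filtered direct limit of smooth $V[x]$-algebras, and Artin approximation follows. We show that both statements are false for every non-Noetherian valuation ring $V$, including the integers of ${\bf C}_p$. In dimension one we construct polynomial equations all of whose solutions involve a series with infinitely many zeros. The same equations can simulate counter machines, so Hilbert's tenth problem over $V[[x]]$ is undecidable and the solvable systems are not even recursively enumerable. We also give a coherent regular local $\bf Q$-algebra which is not a filtered direct limit of regular Noetherian rings.
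\end{abstract}

\maketitle

\section{Approximation over a valuation ring}

Artin showed in \cite{Ar} that, over a field or an excellent discrete valuation ring, formal solutions of polynomial equations can be replaced by algebraic ones. The General N\'eron desingularization \cite{P1} derives this from a structure theorem. We recall the case of one variable $x$. For a valuation ring $(V,\mm)$ let $V[x]^h$ be the henselization of $V[x]$ at $(\mm,x)$. An algebra is \emph{ind-smooth} if it is a filtered direct limit of smooth algebras.

\begin{Theorem}[Artin, Popescu]\label{AP}
Let $V$ be a field or an excellent discrete valuation ring. Then $V[[x]]$ is ind-smooth over $V[x]$. Hence a finite system of polynomial equations over $V[x]$ which is solvable in $V[[x]]$ is solvable in $V[x]^h$.
\end{Theorem}

Much of this theory survives over non-Noetherian valuation rings. Those containing $\bf Q$ are ind-smooth over $\bf Q$ by Zariski's uniformization \cite{Za}, and the perfect ones of characteristic $p$ are ind-smooth over ${\bf F}_p$ \cite{AD}. Popescu proved in \cite{P2} that immediate extensions of valuation rings containing $\bf Q$ are ind-smooth, and treated general extensions in \cite{P3}. Moret-Bailly \cite{MB} extended Greenberg's approximation theorem to general valuation rings, and Tang \cite{Ta} found a criterion which yields many non-Noetherian ind-smooth maps. Closest to our subject, Schoutens \cite{Sc} studied power series over complete valuation rings of dimension one and obtained an approximation theorem for the completion of the ring of algebraic elements.

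It is natural to hope that Theorem \ref{AP} extends too, at least when $V$ is complete of dimension one and its fraction field is algebraically closed. We show that it extends to no non-Noetherian valuation ring at all.

\begin{Theorem}\label{main}
Let $V$ be a non-Noetherian valuation ring. Some finite system of polynomial equations over $V[x]$ is solvable in $V[[x]]$ but not in $V[x]^h$. The ring $V[[x]]$ is ind-smooth neither over $V[x]$ nor over $V$. If $\dim V=1$, the system can be chosen so that none of its solutions in $V[[x]]$ is algebraic over $V[x]$.
\end{Theorem}

Thus a valuation ring of characteristic zero satisfies the conclusion of Theorem \ref{AP} if and only if it is Noetherian. When $\dim V>1$ one linear equation gives a counterexample, and the substance of the theorem is the case $\dim V=1$. In that case the failure cannot be repaired by passing from algebraic solutions to another class which can be enumerated.

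\begin{Theorem}\label{H10}
Let $V$ be a non-discrete valuation ring of dimension one. There exist $t_1,\dots,t_{16}\in V$ such that the set of finite systems of polynomial equations over ${\bf Z}[t_1,\dots,t_{16},x]$ which are solvable in $V[[x]]$ is not recursively enumerable. If $V$ is the ring of integers of $\overline{\bf Q}_p$ or of ${\bf C}_p$, the same holds for systems over ${\bf Z}[x]$.
\end{Theorem}

By contrast, solvability in ${\bf Z}_p[[x]]$ of systems over ${\bf Z}[x]$ is decidable. Compactness enumerates the unsolvable systems, and Artin's theorem enumerates the solvable ones. Undecidability for the ring of $p$-adic \emph{entire} functions is due to Lipshitz and Pheidas \cite{LP}.

One might also look for a homological hypothesis covering both valuation rings and regular Noetherian rings. The obvious candidate is coherent regularity: every finitely generated ideal has a finite resolution by finite free modules (see \cite{Ly} for recent work on this notion). A local ring where the resolutions have length zero is a valuation ring. Length one already gives a counterexample.

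\begin{Theorem}\label{ultra}
Let $R^*$ be an ultrapower of ${\bf C}[[x,y]]$ for a nonprincipal ultrafilter on $\bf N$. Every finitely generated ideal of $R^*$ has a finite free resolution of length at most one, but $R^*$ is not a filtered direct limit of regular Noetherian rings.
\end{Theorem}

Theorems \ref{main} and \ref{H10} follow from Lemma \ref{solution} and Proposition \ref{winding}; the deductions are in Sections 5 and 6. Theorem \ref{ultra} is proved independently in Section 7. We do not settle the principal open question of the subject, whether every valuation ring of characteristic $p$ is ind-smooth over ${\bf F}_p$, and our examples are no evidence against it.

\begin{Method}
A nonzero algebraic series has finitely many zeros in the open unit disc, so we look for equations which force infinitely many. We distribute monomials $t_ix^{2^i}$, where $t_i$ has value close to $2^{-i}$, cyclically among forty series. As the radius tends to $1$, these series take turns in being the largest. A division lemma expresses by polynomial equations the relative sizes of the series and some relations between consecutive monomials.

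For an arbitrary solution these equations give inequalities on the subdiscs near the boundary. A maximum principle shows that the rotation, once started, can never stop. Further series then make each turn perform one step of a computation.

The model for the equations is Hirzebruch's cusp singularity \cite{Hi}, which is resolved by a cycle of curves and whose functions are sums of monomials satisfying a three-term recursion. The maximum principle belongs to potential theory on the Berkovich disc \cite{BR}. We prove what we need from Newton polygons.
\end{Method}

\section{Division by lacunary series}

Until the end of Section 4, $V$ is a non-discrete valuation ring of dimension one, with valuation $v$. Its value group is dense in $\bf R$, so for $i\geq1$ we may choose $t_i\in V$ with
\[
2^{-i}\leq e_i:=v(t_i)\leq 1.001\cdot 2^{-i}.
\]
Set $\pi=t_1$ and $A_i=t_ix^{2^i}$. For $f=\sum f_nx^n\in V[[x]]$ and $s>0$ let $v_s(f)=\min_n(v(f_n)+ns)$. Consider the functions of $s$
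\[
\lambda_i=v_s(A_i),\qquad \lambda=\min_{i\geq1}\lambda_i,\qquad \ell_i=2^{-i}+2^is .
\]
We have $\ell_i\leq\lambda_i\leq1.001\,\ell_i$.

\begin{Lemma}\label{convex}
For each $s$ the sequence $(\lambda_i)$ is convex, and
\[
\lambda_i+\lambda_h\geq\bigl(2+0.49(|i-h|-1)\bigr)\lambda\qquad\text{for }i\neq h.
\]
\end{Lemma}

\begin{proof}
Since $\ell_{k-1}+\ell_{k+1}=2.5\,\ell_k$, we get $\lambda_{k-1}-2\lambda_k+\lambda_{k+1}\geq0.49\lambda$ for $k\geq2$. For $i<h$, summing over $i<k<h$ gives
\[
\lambda_i+\lambda_h\geq\lambda_{i+1}+\lambda_{h-1}+0.49(h-i-1)\lambda. \qedhere
\]
\end{proof}

For real $\kappa\geq0$ let $F_\kappa$ be the ideal of all $f\in V[[x]]$ with $v_s(f)\geq\kappa\lambda(s)$ for every $s>0$. A series lies in $F_\kappa$ if and only if all its terms do, and $F_\kappa F_{\kappa'}\subset F_{\kappa+\kappa'}$. For $j\in{\bf Z}/40$ put
\[
\hat a_j=\sum_{i\equiv j \bmod 40}A_i,
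\]
and let $\hat I\subset V[[x]]$ be the ideal generated by these forty series.

\begin{Lemma}\label{division}
For every integer $K\geq1$ we have $F_{K+6}\subset\hat I^K+(\pi)$.
\end{Lemma}

\begin{proof}
Let $M$ run through the monomials of degree $K$ in the $\hat a_j$. We claim that for an integer $n\geq K+6$ each $f\in F_n$ can be written as
\[
f=\sum_MQ_MM+f',\qquad Q_M\in F_{n-K-1},\quad f'\in F_{n+1}.
\]
This is enough. Indeed, looking at $s=1$ we see that, for any $d$, the ideal $F_n$ lies in $(\pi,x^d)$ when $n$ is large. So the iteration of the claim converges $x$-adically in $(V/\pi)[[x]]=V[[x]]/(\pi)$.

Let $w=cx^d$ be a nonzero term of $f$. Letting $s\to\infty$ gives $d\geq2n$. Choose $i$ with $2^in\leq d<2^{i+1}n$, and write $d=2^ik+2^{i+1}l$ with real $k,l\geq0$ and $k+l=n$. At $s=(e_i-e_{i+1})/2^i$ we have $\lambda_i=\lambda_{i+1}$, and by convexity this common value is $\lambda$. Hence $v(c)+ds\geq k\lambda_i+l\lambda_{i+1}$, that is, $v(c)\geq ke_i+le_{i+1}$.

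It follows that $w$ is divisible by a product of $n-1$ factors, each equal to $A_i$ or $A_{i+1}$. Write $w=w'A_{i_1}\cdots A_{i_K}$, using $K$ of these factors. Then $w'$ is divisible by the other $n-1-K\geq5$ factors, so $w'\in F_{n-K-1}$.

Take $M=\hat a_{i_1}\cdots\hat a_{i_K}$. Each term in the expansion of $w'M-w$ is divisible by a product of $n-1$ monomials $A_h$. Five of them have $h\in\{i,i+1\}$, and another has $h\leq i-39$ or $h\geq i+40$. Fix $s$ and choose $h_0$ with $\lambda_{h_0}=\lambda$. By Lemma \ref{convex},
\[
\lambda_h\geq\bigl(1+0.49(|h-h_0|-1)\bigr)\lambda\qquad\text{for }h\neq h_0.
\]
If $i-1\leq h_0\leq i+2$, the distant factor has value at least $3\lambda$. Otherwise each of the five factors has value at least $1.49\lambda$. In both cases the term has value at least $(n+1)\lambda$. Thus $w'M-w\in F_{n+1}$.

Finally, $\deg w'\geq2^i$ gives $\deg w\leq(1+2K)\deg w'$. So we may sum over all terms $w$ of $f$, which proves the claim.
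\end{proof}

\section{A system of equations with a lacunary solution}

Consider the monomials
\[
B_i=A_ix^{2^i},\qquad C_i=A_it_i\quad(i\geq1),\qquad
U_i=\frac{A_i^4}{A_{i-1}A_{i+1}}\quad(i\geq2).
\]
The degree of $U_i$ is $1.5\cdot2^i$ and its coefficient has value at least $1.4975\cdot2^{-i}$. So $U_i$, like $B_i$ and $C_i$, is a multiple of $A_i$ in $V[x]$. Let $\hat b_j,\hat c_j,\hat u_j$ be the sums of the $B_i,C_i,U_i$ over $i\equiv j\bmod 40$.

Take unknowns $a_j,b_j,c_j,u_j$, $j\in{\bf Z}/40$. Write $J_K$ for the ideal generated by $\pi$ and the monomials of degree $K$ in the $a_j$. A condition $G\in J_K$ becomes one polynomial equation when we introduce new unknowns for the coefficients of the generators. The same applies to a congruence modulo a power of $x$. Let $L=2^{17}$, and let $\Sigma$ be the system expressing, for all $j$,
\begin{gather}
b_j^{200},\ c_j^{200}\in J_{260},\qquad u_j^{200}\in J_{290},\label{s1}\\
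(a_ja_k)^{20}\in J_{41}\quad\text{for }k\neq j-1,j,j+1,\label{s2}\\
b_jc_j-a_j^3,\quad a_{j-1}a_{j+1}u_j-a_j^4,\quad a_j^2b_{j+1}-a_{j+1}b_j^2\ \in J_{10},\label{s3}\\
A_{14}^7\in J_1,\label{s4}\\
a_j\equiv\hat a_j,\quad b_j\equiv\hat b_j\pmod{x^L}.\label{s5}
\end{gather}
This is a finite system with coefficients in ${\bf Z}[t_1,\dots,t_{16},x]$.

\begin{Lemma}\label{solution}
The series $\hat a_j,\hat b_j,\hat c_j,\hat u_j$ satisfy \eqref{s1}--\eqref{s5}. So $\Sigma$ is solvable in $V[[x]]$.
\end{Lemma}

\begin{proof}
We have
\begin{gather*}
v_s(B_i)\geq\tfrac23(\ell_i+\ell_{i+1})\geq1.33\lambda,\qquad v_s(U_i)\geq1.4975\,\ell_i\geq1.49\lambda,\\
v_s(C_i)\geq\tfrac23(\ell_{i-1}+\ell_i)\geq1.33\lambda\quad\text{for }i\geq2,
\end{gather*}
and $\pi$ divides $C_1$. Thus $\hat b_j^{200}$ and $\hat c_j^{200}$ lie in $F_{266}+(\pi)$, and $\hat u_j^{200}\in F_{298}$. Lemma \ref{division} gives \eqref{s1}. For $k$ as in \eqref{s2}, Lemma \ref{convex} gives $\hat a_j\hat a_k\in F_{2.49}$, and \eqref{s2} follows in the same way. So does \eqref{s4}, because $A_{14}^7\in F_7$. Condition \eqref{s5} is trivial.

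For \eqref{s3}, expand the products. Call a term \emph{aligned} if there is an $i\equiv j$ such that each factor coming from a series with subscript $j+\epsilon$, $\epsilon\in\{-1,0,1\}$, has index $i+\epsilon$. A term which is not aligned has two factors whose indices differ by at least $38$. By Lemma \ref{convex} it lies in $F_{16}$. The aligned terms cancel by the identities
\[
B_iC_i=A_i^3,\qquad A_{i-1}A_{i+1}U_i=A_i^4,\qquad A_i^2B_{i+1}=A_{i+1}B_i^2,
\]
except for $A_1^4$, which is a multiple of $\pi$. Now apply Lemma \ref{division} with $K=10$.
\end{proof}

\section{The behaviour of an arbitrary solution on the open disc}

Let $\Omega$ be a complete algebraically closed valued field with value group $\bf R$ which extends the fraction field of $V$, and let $\OO$ be its valuation ring. The elements of $\OO[[x]]$ are functions on the open disc $\{y\in\Omega: v(y)>0\}$.

For $y$ in this disc and $r>0$, let $z=D(y,r)$ be the closed disc $\{y': v(y'-y)\geq r\}$. It defines a valuation on $\OO[[x]]$ by
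\[
v_z(f)=\min_n\,(v(f_n)+nr),\qquad f=\sum f_n(x-y)^n.
\]
These discs are the points of a tree, on which $r$ measures length. At $z$ there is one outward direction, along which $r$ decreases. There is also one inward direction for each maximal open subdisc $E$ of $z$. A statement holds \emph{near} $z$ if it holds on an initial segment of each direction.

We use the following consequences of the theory of Newton polygons. A nonzero $f$ has finitely many zeros in each $z$, and $v_z(f)$ is continuous and piecewise affine along segments. Its slope at $z$ in the direction $E$ is the number of zeros of $f$ in $E$, counted with multiplicity. Its outward slope is minus the number of zeros in $z$. In particular, almost all slopes at $z$ vanish, and their sum is zero.

Set $s_1=4^{-14}$ and $\TT=\{z: v_z(x)<s_1\}$. The discs $z_s=D(0,s)$, $0<s<s_1$, form the \emph{axis} of $\TT$. A \emph{side direction} at a point of $\TT$ is an inward direction $E$ with $0\notin E$. All closed discs contained in such an $E$ belong to $\TT$.

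Fix any solution of $\Sigma$ in $\OO[[x]]$, and consider on $\TT$ the functions
\[
\alpha_j=v_z(a_j),\qquad\mu=\min_j\alpha_j,\qquad \rho_j=v_z(b_j)-\alpha_j .
\]
We say that $j$ is \emph{dominant} at $z$ if $\alpha_j=\mu$ there. An index which is not dominant at $z$ is not dominant near $z$.

\begin{Lemma}\label{local}
On $\TT$ we have $0<\mu<10^{-3}$, and $v_z(G)\geq K\mu$ whenever $G\in J_K$ and $K\leq290$. At each point either one index or two consecutive indices are dominant. If $j$ is dominant at $z$, then
\[
0.3\mu\leq \rho_j\leq0.7\mu,\qquad\alpha_{j\pm1}\leq1.55\mu
\]
at $z$, and $\rho_{j+1}=2\rho_j$ at and near $z$.
\end{Lemma}

\begin{proof}
By \eqref{s5} all $a_j$ are multiples of $x$, so $\mu>0$. By \eqref{s4},
\[
\min(\mu,v(\pi))\leq7(e_{14}+2^{14}s_1)<10^{-3}.
\]
As $v(\pi)\geq1/2$, we get $\mu<10^{-3}$ and $290\mu<v(\pi)$. This proves the first sentence. The second follows from \eqref{s2}.

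By \eqref{s1}, $v_z(b_j)$ and $v_z(c_j)$ are at least $1.3\mu$, and $v_z(u_j)\geq1.45\mu$. If $j$ is dominant, then \eqref{s3} forces
\[
v_z(b_j)+v_z(c_j)=3\mu,\qquad\alpha_{j-1}+\alpha_{j+1}+v_z(u_j)=4\mu,
\]
which gives the stated bounds. Moreover,
\[
v_z(a_{j+1}b_j^2)\leq4.95\mu<v_z(a_j^2b_{j+1}-a_{j+1}b_j^2).
\]
The strict inequality between the outer terms persists near $z$. It implies that $a_j^2b_{j+1}$ and $a_{j+1}b_j^2$ have the same value, that is, $\rho_{j+1}=2\rho_j$.
\end{proof}

For an index $j$ which is dominant somewhere, set
\[
\Psi_j=\max\bigl\{\tfrac13(3\alpha_{j-1}-2\rho_j),\ \ 3\alpha_j-4\rho_j,\ \ 3(3\alpha_{j+1}-8\rho_j)\bigr\}.
\]

\begin{Lemma}\label{glue}
If $j$ is dominant at $z$, then $0<\Psi_j\leq7\mu$ at $z$. If $j$ and $j+1$ are both dominant at $z$, then $\Psi_j=3\Psi_{j+1}$ near $z$.
\end{Lemma}

\begin{proof}
The bounds follow from Lemma \ref{local}; the middle entry is at least $0.2\mu$.

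Suppose that $j$ and $j+1$ are dominant. Then $\rho_{j+1}=2\rho_j$ gives $0.3\mu\leq \rho_j\leq0.35\mu$. The first entry of $\Psi_j$ is at most $1.35\mu$, while the second is at least $1.6\mu$. The third entry of $\Psi_{j+1}$ is at most $3(4.65-4.8)\mu<0$, while $\Psi_{j+1}>0$. So these two entries may be omitted near $z$. There we obtain
\[
\Psi_j=\max\{3\alpha_j-4\rho_j,\ 3(3\alpha_{j+1}-8\rho_j)\}=3\Psi_{j+1}. \qedhere
\]
\end{proof}

Let $H=(H_j)$ be a family of functions on $\TT$, indexed by the $j$ which are dominant somewhere. We call it \emph{admissible} if
\begin{itemize}
\item[(a)] each $H_j$ is the maximum of finitely many real linear combinations of functions $v_z(f)$, with $0\neq f\in\OO[[x]]$;
\item[(b)] $H_j$ is bounded above on the set where $j$ is dominant;
\item[(c)] near a point where $j$ and $j+1$ are dominant, $H_{j+1}$ is a positive constant multiple of $H_j$.
\end{itemize}
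The families $(\rho_j)$, $(-\rho_j)$ and $(\Psi_j)$ are admissible. By the slope of $H$ at $z$ in a given direction we mean that of $H_j$, for $j$ dominant at $z$. Its sign does not depend on the choice of $j$. By (a), almost all slopes of $H_j$ at $z$ vanish and their sum is nonnegative.

\begin{Lemma}\label{maximum}
An admissible family has slope $\leq0$ in every side direction. Consequently, if $j$ is dominant at $z_s$, then the restriction of $H_j$ to the axis is convex near $s$.
\end{Lemma}

\begin{proof}
Let $Z$ be the set of zeros of the nonzero $a_j$ and of the finitely many series occurring in (a). Suppose that $H$ has positive slope in some side direction $E$. Then $E\cap Z$ is finite and nonempty. Choose $E$ so that this set has as few elements as possible, and take $y\in E\cap Z$. Follow the discs $D(y,r)$ inward, starting from the point at which $E$ is a direction.

Suppose that the slope towards $y$ ceases to be positive for the first time at some $r$. At $D(y,r)$ the outward slope is negative and the slope towards $y$ is nonpositive. As the sum of the slopes is nonnegative, some other inward direction $E'$ has positive slope. Then $E'\subset E$ and $y\notin E'$, against the choice of $E$.

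So the slope stays positive for all $r$. For large $r$, all finite $\alpha_j$ are affine in $r$. Hence a fixed index $j$ is dominant, and $H_j$ is affine with positive slope. This contradicts (b).

At $z_s$ every direction except the two along the axis is a side direction. So the two slopes along the axis have nonnegative sum, which is the last assertion.
\end{proof}

We now follow the dominant index along the axis. Let $0.9s_1<s<s_1$. Then $Ls>7\cdot2^{-14}$, whereas $A_{13},A_{14},A_{15},B_{14}$ have value less than $4\cdot2^{-14}$. Also $\lambda_{14}<\lambda_{13},\lambda_{15}$. By \eqref{s5} and Lemma \ref{convex}, $14$ is the only dominant index at $z_s$, and
\begin{equation}\label{start}
\alpha_i=e_i+2^is\quad(i=13,14,15),\qquad \rho_{14}=2^{14}s .
\end{equation}

Divide $(0,s_1)$ into a locally finite sequence of intervals, on the closure of each of which some fixed index is dominant. Neighbouring intervals carry equal or consecutive indices. So we can lift these indices from ${\bf Z}/40$ to an integer valued function $i(s)$, which equals $14$ near $s_1$ and changes by at most one at each division point.

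\begin{Proposition}\label{winding}
For every solution of $\Sigma$ in $\OO[[x]]$ we have $\rho_{i(s)}(z_s)=2^{i(s)}s$, and $i(s)\to+\infty$ as $s\to0$. In particular, some nonzero $a_j$ has infinitely many zeros in the open unit disc.
\end{Proposition}

\begin{proof}
By Lemmas \ref{local} and \ref{glue}, the functions
\[
P(s)=2^{-i(s)}\rho_{i(s)}(z_s),\qquad\Phi(s)=3^{i(s)}\Psi_{i(s)}(z_s)
\]
are well defined and continuous. By Lemma \ref{maximum}, $P$, $-P$ and $\Phi$ are convex on $(0,s_1)$. Thus $P$ is affine, and \eqref{start} gives $P(s)=s$.

By \eqref{start} again, each of the three entries of $\Psi_{14}$ has negative derivative in $s$ near $s_1$. So the convex function $\Phi$ is decreasing on all of $(0,s_1)$. Being positive, it exceeds some constant $c>0$ for all small $s$. On the other hand,
\[
\Phi(s)\leq7\cdot3^{i(s)}\mu\leq\frac{7}{0.3}\,3^{i(s)}\rho_{i(s)}=\frac{70}{3}\,6^{i(s)}s .
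\]
Hence $i(s)\to+\infty$.

If every nonzero $a_j$ had finitely many zeros, all finite $\alpha_j$ would be affine for small $s$. The set of dominant indices would then be eventually constant, and $i(s)$ would be bounded.
\end{proof}

\section{Counterexamples to approximation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\dim V=1$. By Lemma \ref{solution}, $\Sigma$ is solvable in $V[[x]]$. Let $f\in\OO[[x]]$ be nonzero and algebraic over $\Omega(x)$. It satisfies a polynomial equation $Q(x,f)=0$ with $Q(x,0)\neq0$, and each zero of $f$ is a zero of $Q(x,0)$. So $f$ has finitely many zeros. By Proposition \ref{winding}, no solution of $\Sigma$ in $\OO[[x]]$ is algebraic.

The local ring $\OO[[x]]$ is henselian, so there is a $V[x]$-morphism $V[x]^h\to\OO[[x]]$. Its image consists of algebraic series. Therefore $\Sigma$ has no solution in $V[x]^h$.

If $\dim V>1$, choose a prime $0\neq\mathfrak p\neq\mm$, a nonzero $b\in\mathfrak p$ and $a\in\mm\setminus\mathfrak p$. Every power of $a$ divides $b$, so $(a-x)Y=b$ has the solution $\sum_nba^{-n-1}x^n$ in $V[[x]]$. A solution in $V[x]^h$ would give $b=0$, by means of the map $V[x]^h\to V^h$ which sends $x$ to $a$.

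In either case let $B$ be the finitely presented $V[x]$-algebra defined by the system, with its map to $V[[x]]$. Suppose that $V[[x]]$ is ind-smooth over $V[x]$. Then it is ind-smooth over $V$, so it suffices to exclude the latter. In that case the map factors as $B\to S\to V[[x]]$ with $S$ smooth over $V$.

Let $\mathfrak n\subset S$ be the inverse image of the maximal ideal. Its residue field is $V/\mm$. The derivation $d/dx$ induces an $S$-linear map $\Omega^1_{S/V}\to V[[x]]$ with $dx\mapsto1$. Thus $dx$ is nonzero in the fibre at $\mathfrak n$, and $S$ is smooth over $V[x]$ at $\mathfrak n$. By Hensel's lemma there is a $V[x]$-morphism $S\to V[x]^h$. It gives a solution of the system in $V[x]^h$, a contradiction.
\end{proof}

Let $\overline{\bf Z}_p$ be the ring of integers of $\overline{\bf Q}_p$.

\begin{Corollary}\label{finite}
There is a finite system of polynomial equations over ${\bf Z}[x]$ which is solvable in $\overline{\bf Z}_p[[x]]$, but is not solvable in $W[[x]]$ for any discrete valuation ring $W$ of mixed characteristic $(0,p)$.
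\end{Corollary}

\begin{proof}
Normalize $v(p)=1$. Regard $t_1,\dots,t_{16}$ in $\Sigma$ as unknowns, and add the equations
\begin{equation}\label{roots}
t_1^2=p,\qquad t_{i+1}^2=t_i\quad(1\leq i<16).
\end{equation}
Lemma \ref{solution}, applied with $t_i=p^{1/2^i}$, gives a solution in $\overline{\bf Z}_p[[x]]$.

Given a solution in $W[[x]]$, choose $\OO$ to contain $W$. Equations \eqref{roots} force the $t_i$ to be constants of value $2^{-i}$. So Proposition \ref{winding} applies, with $V=\OO$. But a nonzero element of $W[[x]]$ has finitely many zeros by Weierstrass preparation.
\end{proof}

\section{The simulation of counter machines}

A \emph{machine} has two counters, finitely many states and finitely many moves. A move $\iota$ has a source state and a target state. On each counter it performs one of four actions: add one, subtract one, keep, or test. A test also keeps the counter unchanged.

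A configuration consists of a state and two nonnegative integers. A move is \emph{applicable} to it if the source is the given state, the tested counters are zero, and no counter would become negative. We assume that at most one move is applicable to each configuration. The run starts in a distinguished state with both counters zero, and stops when no move is applicable. By Minsky's theorem \cite[Chapter 14]{Mi}, the set of machines whose run is infinite is not recursively enumerable.

\begin{proof}[Proof of Theorem \ref{H10}]
We attach effectively to each machine a system $\Sigma'$ which is solvable in $V[[x]]$ if and only if the run is infinite. If the run has fewer than $16$ moves, take the equation $1=0$. Assume from now on that it has at least $16$.

Number the configurations of the run by $i\geq1$, and let $\iota_i$ be the move applied to the $i$-th. All notation concerning a counter is to be taken twice, once for each counter. Let $n_i<i$ be the content of the counter, and put
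\[
q_i=2^{i-n_i},\qquad D_i=A_ix^{q_i},\qquad G_i=A_ix^{2^i-q_i}.
\]
Set $k(\iota)=1$ if $\iota$ adds, $k(\iota)=4$ if it subtracts, and $k(\iota)=2$ otherwise. Then $q_{i+1}=k(\iota_i)q_i$. Let $\hat d_j$ and $\hat g_j$ be the sums of the $D_i$ and of the $G_i$ over $i\equiv j\bmod40$. Let $\hat f_j^\iota$ be the sum of the $A_i$ with $i\equiv j\bmod 40$ and $\iota_i=\iota$.

The system $\Sigma'$ consists of $\Sigma$ and the following conditions on new unknowns $d_j,g_j,f_j^\iota$:
\begin{gather}
a_j=\sum_\iota f_j^\iota,\qquad f_j^\iota f_j^{\iota'}\in J_{10}\quad\text{for }\iota\neq\iota',\label{m1}\\
f_j^\iota f_{j+1}^{\iota'}\in J_{10}\quad\text{if the target of $\iota$ is not the source of $\iota'$},\label{m2}\\
d_jg_j-a_jb_j\in J_{10},\qquad g_j^{200}\in J_{194},\label{m3}\\
f_j^\iota\bigl(a_j^{k(\iota)}d_{j+1}-a_{j+1}d_j^{k(\iota)}\bigr)\in J_{10},\label{m4}\\
f_j^\iota(d_j-b_j)\in J_{10}\quad\text{if $\iota$ tests the counter},\label{m5}\\
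d_j\equiv\hat d_j,\quad f_j^\iota\equiv\hat f_j^\iota\pmod{x^L}.\label{m6}
\end{gather}
The right hand sides of \eqref{m6} modulo $x^L$ depend only on the first $16$ moves. So $\Sigma'$ can be computed from the machine, and its coefficients lie in ${\bf Z}[t_1,\dots,t_{16},x]$.

\emph{Suppose that the run is infinite.} Then the series with hats give a solution. Indeed, $\hat g_j\in F_1$, so $\hat g_j^{200}\in J_{194}$ by Lemma \ref{division}. In each condition involving $J_{10}$ the aligned terms are absent or cancel, and the others lie in $F_{16}$, exactly as in Lemma \ref{solution}.

\emph{Suppose that $\Sigma'$ has a solution in $\OO[[x]]$.} We use the notation of Section 4. Let $j$ be dominant at $z$. By \eqref{m1} there is a unique move $\iota$ with $v_z(f_j^\iota)\leq\mu$, and $v_z(f_j^{\iota'})\geq9\mu$ for all other moves. Call $\iota$ the \emph{active} move of $j$. By continuity it is constant along any segment on which $j$ is dominant.

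Put $\tau_j=v_z(d_j)-\alpha_j$. Since $v_z(a_jb_j)\leq2.7\mu$, condition \eqref{m3} gives
\[
v_z(d_j)=2\mu+\rho_j-v_z(g_j),\qquad v_z(g_j)\geq0.97\mu.
\]
Together with Lemma \ref{local} this yields
\begin{equation}\label{bound}
0\leq v_z(d_j)\leq1.73\mu,\qquad \tau_j\leq \rho_j+0.03\mu<2\rho_j.
\end{equation}
Let $\iota$ be the active move. Then $v_z(a_{j+1}d_j^{k(\iota)})\leq8.47\mu$, while the bracket in \eqref{m4} has value at least $9\mu$. Hence
\begin{equation}\label{step}
\tau_{j+1}=k(\iota)\tau_j
\end{equation}
at and near $z$. If $\iota$ tests the counter, \eqref{m5} gives in the same way $\tau_j=\rho_j$.

By \eqref{bound} and \eqref{step}, the families $(\tau_j)$ and $(-\tau_j)$ are admissible. So by Lemma \ref{maximum}, $\tau_j$ is affine on the axis near each point where $j$ is dominant. Near $s_1$, condition \eqref{m6} gives $\tau_{14}=q_{14}s$, and the active move is $\iota_{14}$. It follows that $\tau_{i(s)}$ is a constant multiple of $s$ on each interval of our subdivision.

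The same holds for $\rho_{i(s)}$ by Proposition \ref{winding}. Thus $\theta=\tau_{i(s)}/\rho_{i(s)}$ is constant while $i(s)$ is constant, and it starts with the value $2^{-n_{14}}$. At a division point between the indices $i$ and $i+1$ we have
\[
\theta_{i+1}=\tfrac12k(\iota)\,\theta_i,
\]
where $\iota$ is the active move of $i$. Therefore $\theta$ is always a power of $2$. By \eqref{bound} it equals $2^{-n}$ for an integer $n\geq0$.

Attach to $s$ the configuration formed by the source of the active move of $i(s)$ and the two integers $n$. Near $s_1$ this is the fourteenth configuration of the run. At a division point between $i$ and $i+1$, the preceding formulas and \eqref{m2} show that the active move of $i$ is applicable to the configuration of $i$ and transforms it into that of $i+1$.

Assume that the run is finite. Let $h(s)$ be the number of moves after which the machine stops when started in the configuration attached to $s$. It is finite near $s_1$. Since the machine is deterministic, $h(s)+i(s)$ is constant, in whichever direction the index changes. As $h(s)\geq0$, this contradicts $i(s)\to+\infty$. So the run is infinite, and the first assertion follows from Minsky's theorem.

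For the integers of $\overline{\bf Q}_p$ or ${\bf C}_p$, treat the $t_i$ as unknowns and add the equations \eqref{roots}, as in Corollary \ref{finite}.
\end{proof}

\section{The case of an ultrapower in dimension two}

Ultrapowers of valuation rings are valuation rings, so those containing $\bf Q$ are ind-smooth over $\bf Q$. In dimension two we get an obstruction from the rational curves on a K3 surface. Maps from a smooth surface germ to a singularity are familiar from the Nash problem, where the distinction between ruled and non-ruled exceptional divisors also plays a role (see \cite{IK}).

\begin{proof}[Proof of Theorem \ref{ultra}]
Set $R={\bf C}[[x,y]]$. For a nonzero map $R^n\to R$ the kernel is free of rank $n-1$, because $R$ is regular local of dimension two. For fixed $n$ this is a first order statement, so it holds in $R^*$. This proves the first assertion.

Let $X\subset{\bf P}^N$ be the smooth Kummer surface of the square of an elliptic curve over $\bf Q$. The graphs of multiplication by $n\geq1$ give pairwise distinct rational curves $\Gamma_n\subset X$. The surface $X_{\bf C}$ is not uniruled, so it has only finitely many rational curves of each degree. Hence $\deg \Gamma_n\to\infty$.

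Let $B$ be the homogeneous coordinate ring of $X$ over $\bf Q$. A parametrization of $\Gamma_n$ by binary forms defines a map $\varphi_n:B\to R$. These maps together define $\varphi:B\to R^*$.

Suppose that $R^*$ is a filtered direct limit of regular Noetherian rings. Tensoring with $\bf Q$, we may take them to be $\bf Q$-algebras, and then they are ind-smooth over $\bf Q$ by \cite{P1}. So $\varphi$ factors through a smooth $\bf Q$-algebra $S$. By \L o\'s's theorem, infinitely many $\varphi_n$ factor through the same map $B\to S$. For these $n$ we get maps $\Spec R\to Y:=\Spec(S\otimes{\bf C})$. Let $y_n\in Y({\bf C})$ be the image of the closed point.

Discard the components of $Y$ on which all the homogeneous coordinates vanish. By Hironaka's principalization \cite{Hir}, the ideal of these coordinates becomes invertible after a sequence $\tilde Y\to Y$ of blowings up with smooth centers lying over its zero set. This yields a morphism $g:\tilde Y\to X_{\bf C}$.

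The spectrum of the valuation ring of the order function of $R$ lifts to $\tilde Y$ by properness. Its closed point lands in the fibre $\tilde Y_{y_n}$, and $g$ sends it to the generic point of $\Gamma_n$. Thus $\Gamma_n\subset g(\tilde Y_{y_n})$.

Any two points of a closed fibre of $\tilde Y\to Y$ can be joined by a chain of rational curves in that fibre. This follows by induction on the number of blowings up, since the fibres of each are projective spaces and rational curves lift. As $X_{\bf C}$ is not covered by rational curves, $g(\tilde Y_y)$ has dimension at most one for every $y\in Y({\bf C})$. These sets are the fibres of a closed subset of $Y\times X_{\bf C}$, so the degrees of their irreducible components are bounded. This contradicts $\deg \Gamma_n\to\infty$.
\end{proof}

\end{document}
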